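\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,fullpage,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\gI}{\mathfrak{I}}
\newcommand{\gP}{\mathfrak{P}}
\newcommand{\gQ}{\mathfrak{Q}}
\newcommand{\gM}{\mathfrak{M}}
\newcommand{\gS}{\mathfrak{S}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\uXP}{u_{X\gP}}
\newcommand{\muXP}{\mu_{X\gP}}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\tail}{\mathrm{tail}}
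\newcommand{\err}{\mathrm{err}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\step}[1]{\smallskip{\bf Step~#1.}}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{algorithm}[lemma]{Algorithm}

\title{Two-level error estimation and instance-optimal adaptivity for parametric elliptic PDEs without the saturation assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the two-level \textsl{a~posteriori} error estimate of Bespalov, Praetorius, Rocchi, and Ruggeri for stochastic Galerkin approximations of elliptic PDEs with countably many parameters. Its reliability, and the convergence theory built on it, rest on a saturation assumption. We show that this assumption is false for a standard benchmark, and we remove it. The energy error is equivalent to the sum of the two-level estimate, an explicitly bounded parametric tail, and an oscillation term. For Lipschitz coefficients and square-integrable loads, we then prove that an adaptive algorithm with D\"orfler marking converges linearly and is instance optimal, simultaneously for the mesh and for the index set. This holds for every marking parameter in $(0,1)$ and requires no fineness of the initial mesh. Optimal approximation of linear quantities of interest follows.
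\end{abstract}
\maketitle

\section{Introduction}
\noindent
Stochastic Galerkin finite element methods (sGFEMs) approximate the solution of a parametric partial differential equation (PDE) by a polynomial in the parameters whose coefficients are finite element functions. When there are infinitely many parameters, both the polynomials and the mesh have to be selected adaptively. This calls for a computable quantity that is known to control the error. We consider this question for the model problem
\begin{equation}\label{eq:strong}
 -\nabla\cdot(a\nabla u)=f\ \text{ in } D\times\Gamma,\qquad u=0\ \text{ on }\partial D\times\Gamma,\qquad
 a(x,\y)=a_0(x)+\sum_{m=1}^\infty y_ma_m(x),
\end{equation}
where $D\subset\R^2$ is a bounded polygonal Lipschitz domain, $\Gamma=[-1,1]^\N$, and $f\in H^{-1}(D)$.

Building on the hierarchical estimators of~\cite{bs16}, Bespalov, Praetorius, Rocchi, and Ruggeri~\cite{bprr} introduced an inexpensive two-level estimate for~\eqref{eq:strong} and proved its reliability under a saturation assumption. The same assumption underlies the linear convergence result in~\cite{conv} and the multilevel extension in~\cite{bpr21}. A stronger form of it gives optimal rates in~\cite{bpr22}. The residual estimators of~\cite{egsz14,egsz15} avoid saturation, but their parametric part is not computable in general. The computable version in~\cite{bbfp} assumes saturation in the parameter space. An algorithm of a different type, based on finite element frames and tree approximation, converges at optimal rates for multilevel expansions of $a$; see~\cite{beev,bev}.

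For deterministic problems, saturation can fail~\cite{bek}, but it holds up to data oscillation~\cite{dn,cgg}. Adaptive FEM with D\"orfler marking is rate optimal for small marking parameters~\cite{ste07,ckns}, and Diening and Storn~\cite{ds} recently removed the smallness condition. The stronger property of instance optimality is known for algorithms with coarsening~\cite{bdd} and for a modified maximum marking~\cite{dks}; see~\cite{li} for rates with the standard maximum marking.

\subsection{The saturation assumption in the abstract setting}
Let $u_\bullet$ and $\widehat u_\bullet$ be the Galerkin approximations of $u$ in a discrete space and in an enrichment of it. In the energy norm, there holds $\bn{u-u_\bullet}^2=\bn{u-\widehat u_\bullet}^2+\bn{\widehat u_\bullet-u_\bullet}^2$. The \emph{saturation assumption} asks for a uniform $\beta<1$ with
\begin{equation}\label{eq:sat}
 \bn{u-\widehat u_\bullet}\le\beta\,\bn{u-u_\bullet}.
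\end{equation}
By~\cite[Theorem~3.1]{bprr}, the two-level estimate is equivalent to $\bn{\widehat u_\bullet-u_\bullet}$. Hence, it is reliable if and only if~\eqref{eq:sat} holds.

\subsection{Main contributions and outline of the paper}
After fixing the notation in Section~\ref{sec:problem}, we prove three results.

In Section~\ref{sec:apost}, we replace the conditional upper bound of~\cite{bprr} by an unconditional two-sided estimate, under the same hypotheses on the data (Theorem~\ref{thm:apost}). The enriched space of~\cite{bprr} contains no products of new hat functions with new polynomials, so the deterministic results do not apply. The main point is that the residual in these directions is controlled nevertheless.

In Section~\ref{sec:adaptive}, we add an oscillation term to the spatial indicators and let the algorithm decide how many new parameters to inspect. We prove linear convergence and instance optimality for all marking parameters (Theorem~\ref{thm:opt}). To our knowledge, instance optimality of D\"orfler marking without coarsening is new even if $a=a_0$.

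In Section~\ref{sec:benchmark}, we show that a change of this kind is needed. If only a fixed number of new parameters is inspected, as in~\cite{bprr}, then~\eqref{eq:sat} is false for the benchmark used there (Theorem~\ref{thm:fail}). Section~\ref{sec:remarks} states what remains open.

\section{Parametric model problem and its discretization}\label{sec:problem}

\subsection{Weak formulation}
As in~\cite{bprr}, let $a_m\in L^\infty(D)$ satisfy
\begin{equation}\label{eq:a}
 0<a_0^{\min}\le a_0\le a_0^{\max},\qquad
 \tau:=\frac1{a_0^{\min}}\sum_{m\ge1}\|a_m\|_{L^\infty(D)}<1.
\end{equation}
Then $a_{\min}:=(1-\tau)a_0^{\min}\le a\le a_{\max}:=2a_0^{\max}$. Let $\pi$ be a product of symmetric probability measures on $[-1,1]$ with infinite support. We set $H:=L^2_\pi(\Gamma)$, with norm $|\cdot|$, and $V:=H^1_0(D)\otimes H$. Functions on $D\times\Gamma$ are regarded as $H$-valued functions on $D$. The norm of $L^2(\omega;H)$ is $\|\cdot\|_\omega$, and $\|\cdot\|:=\|\cdot\|_D$. The weak solution $u\in V$ satisfies
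\[
 B(u,v):=\int_\Gamma\int_D a\,\nabla u\cdot\nabla v\,dx\,d\pi=F(v):=\int_\Gamma f(v(\cdot,\y))\,d\pi\quad\text{for all }v\in V.
\]
Let $B_0$ be the form with $a_0$ in place of $a$. The induced norms $\bn{v}$ and $\bn{v}_0$ are equivalent to $\|\nabla v\|$.

\subsection{Discrete formulations}
Let $\TT$ be a conforming triangulation of $D$ with interior edges $\EE$ and mesh size $h|_T:=h_T:=|T|^{1/2}$. Let $X\subset H^1_0(D)$ be the P1 finite element space. We write $\varphi_\xi$ for the hat function of a vertex $\xi$, and $\omega_\xi$, $\omega_E$ for the patches of $\xi$ and of $E\in\EE$. For continuous piecewise affine $v$, let $j_E(v)$ be the sum of the two outer normal derivatives on $E$. Its norm equals that of the jump of $\nabla v$.

Each triangle has a reference edge (in~\cite{bprr}, the longest one). The uniform refinement $\widehat\TT$ joins the midpoint of this edge to the opposite vertex and to the other two midpoints. Let $\varphi_E$ be the hat function of $\widehat\TT$ at the midpoint of $E\in\EE$. It vanishes on all other edges of $\TT$, and for $T\subset\omega_E$,
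\begin{equation}\label{eq:integrals}
 \int_E\varphi_E=\frac{|E|}2,\qquad
 \int_T\varphi_E=\begin{cases}|T|/3&\text{if $E$ is the reference edge of $T$},\\ |T|/6&\text{otherwise}.\end{cases}
\end{equation}

Let $\gI$ be the set of finitely supported multi-indices, $\eps^{(m)}\in\gI$ the unit indices, and $(P_\nu)_{\nu\in\gI}$ the orthonormal product polynomials in $H$. By the three-term recurrence, $y_mP_\nu$ is a linear combination of $P_{\nu\pm\eps^{(m)}}$. For $\gS\subseteq\gI$, let $H_\gS$ be the closed span of $\{P_\nu:\nu\in\gS\}$ and $\Pi_\gS$ the orthogonal projection onto it. For a finite set $\gP\subset\gI$ containing the zero index, $\uXP$ denotes the Galerkin solution in $V_{X\gP}:=X\otimes H_\gP$. Let $M_\gP$ be the largest $m$ that is active in $\gP$ (zero if there is none). Given $\overline M\in\N$, put $M:=M_\gP+\overline M$ and
\[
 \gQ:=\{\nu\pm\eps^{(m)}:\nu\in\gP,\ m\le M\}\cap(\gI\setminus\gP).
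\]
The enriched space of~\cite{bprr} is $(\widehat X\otimes H_\gP)+(X\otimes H_\gQ)$, where $\widehat X$ is the P1 space on $\widehat\TT$.

Linear operators on $H^1_0(D)$ act on $V$ coefficient by coefficient, and estimates in Hilbert norms carry over by squaring and summing. In particular, we use a Scott--Zhang projection $\sI:H^1_0(D)\to X$. It is $H^1$-stable and satisfies
\begin{equation}\label{eq:sz}
 \|h^{-1}(v-\sI v)\|_T^2+\|\nabla(v-\sI v)\|_T^2\lesssim\sum_{T'}\min_{p\text{ constant}}\|\nabla v-p\|_{T'}^2,
\end{equation}
where $T'$ runs over the triangles within two layers of $T$. The bound for the gradient is Veeser's local decoupling estimate~\cite[Section~3]{veeser}. The other bound follows by applying the usual approximation property of $\sI$ to $v-\sI v$. Until the end of Section~\ref{sec:apost}, the constants hidden in $\lesssim$ and $\simeq$ depend only on $a_{\min}$, $a_{\max}$, and the shape regularity of $\TT$.

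\section{A posteriori error estimation in the energy norm}\label{sec:apost}

\subsection{Two-level error indicators}
The residual is the $H$-valued functional
\[
 r(\varphi):=f(\varphi)-\int_Da\,\nabla\uXP\cdot\nabla\varphi\,dx=\sum_{\nu\in\gI}r_\nu(\varphi)P_\nu,\qquad\varphi\in H^1_0(D).
\]
For such functionals, let $\|r\|_{-1,\omega}^2:=\sum_\nu\|r_\nu\|_{H^{-1}(\omega)}^2$. For $E\in\EE$ and $\nu\in\gP^c:=\gI\setminus\gP$, set
\[
 \mu(E):=\frac{|\Pi_\gP r(\varphi_E)|}{\|a_0^{1/2}\nabla\varphi_E\|},\qquad
 \mu(\nu):=\sup_{v\in X\setminus\{0\}}\frac{r_\nu(v)}{\|a_0^{1/2}\nabla v\|}.
\]
Indicators are extended to sets by summing their squares. The estimate of~\cite{bprr} and the parametric tail are
\[
 \muXP^2:=\mu(\EE)^2+\mu(\gQ)^2,\qquad\tail:=\mu(\gP^c\setminus\gQ).
\]

\subsection{Two-level error estimation without saturation}
Fix a union $\Sigma\supseteq\partial D$ of closed edges of $\TT$, and let $D_i$ be the components of $D\setminus\Sigma$. The choice of $\Sigma$ is free; it should contain the lines across which the data jump. We call a vertex $\xi$ \emph{regular} if the following two conditions hold:
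\begin{itemize}
\item[(R1)] every triangle containing $\xi$ has a vertex that is an endpoint of an edge disjoint from $\Sigma$;
\item[(R2)] every interior edge in $\Sigma$ containing $\xi$ has an endpoint in $D$ near which $\Sigma$ is a straight line.
\end{itemize}
Let $\NN_\xi$ be the set of vertices that can be reached from $\xi$ along at most two edges. Let $\Omega_\xi$ be the interior of the union of their patches, $h_\xi$ its diameter, and $\EE_\xi:=\{E\in\EE:\omega_E\subset\overline{\Omega}_\xi\}$. On $\Omega_\xi$, a bar denotes the mean value over each set $\Omega_\xi\cap D_i$.

For regular $\xi$, let $\ZZ_\xi$ be the linear space of all functionals
\begin{equation}\label{eq:model}
 \rho(\varphi)=\int_{\Omega_\xi}\big(c\,\varphi-(\mathbf q+\bar a\,\nabla w)\cdot\nabla\varphi\big)\,dx,\qquad\varphi\in H^1_0(\Omega_\xi).
\end{equation}
Here $c:\Omega_\xi\to H$ and $\mathbf q:\Omega_\xi\to H\times H$ are constant on each $\Omega_\xi\cap D_i$, and $w$ is continuous and piecewise affine with values in $H_\gP$. For all other vertices, let $\ZZ_\xi:=\{0\}$. In the spirit of the error-dominated oscillation of Kreuzer and Veeser~\cite{kv}, we define
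\[
 \osc(\xi):=\inf_{\rho\in\ZZ_\xi}\|r-\rho\|_{-1,\Omega_\xi},\qquad\osc^2:=\sum_\xi\osc(\xi)^2.
\]
Our first main result reads as follows.

\begin{theorem}\label{thm:apost}
For all $f\in H^{-1}(D)$, all coefficients satisfying~\eqref{eq:a}, and all $\TT$, $\gP$, $\overline M$, there holds
\begin{equation}\label{eq:main}
 \bn{u-\uXP}^2\simeq\muXP^2+\tail^2+\osc^2,
\end{equation}
and
\begin{equation}\label{eq:tail}
 \tail^2\le\frac{\|\nabla\uXP\|^2}{a_0^{\min}}\sum_{m>M}\|a_m\|_{L^\infty(D)}^2.
\end{equation}
If $f=f_0+\nabla\cdot\mathbf f$ with square-integrable $f_0$ and $\mathbf f$, then every regular vertex satisfies
\begin{equation}\label{eq:oscbound}
 \osc(\xi)\le h_\xi\|f_0-\bar f_0\|_{\Omega_\xi}+\|\mathbf f-\bar{\mathbf f}\|_{\Omega_\xi}+\|(a-\bar a)\nabla\uXP\|_{\Omega_\xi}.
\end{equation}
\end{theorem}

Thus, saturation holds precisely when $\tail+\osc\lesssim\muXP$. In particular, Theorem~\ref{thm:apost} and the bound $\muXP\lesssim\bn{\widehat u_{X\gP}-\uXP}$ from~\cite[Theorem~3.1]{bprr} give the following.

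\begin{corollary}
Suppose that all vertices are regular and that $f_0$, $\mathbf f$, and all $a_m$ are constant on each $D_i$. Choose $\overline M$ so large that $\tail\le\muXP$. Then $\bn{u-\uXP}\simeq\muXP$, and~\eqref{eq:sat} holds with some $\beta<1$ that depends only on $a_{\min}$, $a_{\max}$, and shape regularity.
\end{corollary}

\begin{remark}
Some condition on the mesh is needed in the corollary. For $a=f=1$ on a square divided by its two diagonals, one has $\muXP=0$; cf.~\cite{cgg}.

It suffices to check regularity of all vertices on the initial mesh, since this property passes to every conforming refinement. For {\rm(R2)} this is clear. For {\rm(R1)}, let $T$ be a coarse triangle, $\xi_0$ its vertex from {\rm(R1)}, and $\lambda$ the corresponding barycentric coordinate. The set $\{\lambda>0\}\subset T$ is disjoint from $\Sigma$, and each fine triangle in $T$ has a vertex in this set. That vertex is either $\xi_0$, or it is joined by an edge in $T$ to a vertex with larger $\lambda$.
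\end{remark}

The proof of Theorem~\ref{thm:apost} requires two lemmas. For an $H$-valued functional $\rho$, put
\[
 O_\xi(\rho)^2:=\sum_{E\in\EE_\xi}|\Pi_\gP\rho(\varphi_E)|^2+\sum_{\xi'\in\NN_\xi\cap D}|\rho(\varphi_{\xi'})|^2.
\]
Hat functions have bounded energy in two dimensions, so $O_\xi(\rho)\lesssim\|\rho\|_{-1,\Omega_\xi}$.

\begin{lemma}\label{lem:loc}
There holds
\begin{gather}
 \mu(\EE)^2+\mu(\gP^c)^2+\sum_\xi\|r\|_{-1,\Omega_\xi}^2\lesssim\bn{u-\uXP}^2\lesssim\mu(\gP^c)^2+\sum_\xi\|r\|_{-1,\omega_\xi}^2,\label{eq:loc}\\
 \sum_\xi O_\xi(r)^2\lesssim\mu(\EE)^2+\mu(\gP^c)^2.\label{eq:obs}
\end{gather}
\end{lemma}

\begin{proof}
We have $\bn{u-\uXP}\simeq\|r\|_{-1,D}$. Testing $r_\nu$ with the sum of its Riesz representatives on the sets $\Omega_\xi$, which have bounded overlap, gives $\sum_\xi\|r\|_{-1,\Omega_\xi}^2\lesssim\|r\|_{-1,D}^2$. The lower bound in~\eqref{eq:loc} follows. For the upper bound, write $v=\sI v+\sum_\xi\varphi_\xi(v-\sI v)$. By~\eqref{eq:sz}, we have $\sum_\xi\|\nabla(\varphi_\xi(v-\sI v))\|^2\lesssim\|\nabla v\|^2$. Moreover, $r_\nu(\sI v)=0$ for $\nu\in\gP$, and $|r_\nu(\sI v)|\lesssim\mu(\nu)\|\nabla v\|$ otherwise. This proves~\eqref{eq:loc}. Finally, testing $r_\nu$ with $\sum_{\xi\in D}r_\nu(\varphi_\xi)\varphi_\xi$ shows that $\sum_{\xi\in D}r_\nu(\varphi_\xi)^2\lesssim\mu(\nu)^2$ for $\nu\in\gP^c$. This gives~\eqref{eq:obs}.
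\end{proof}

The next lemma is the key step. Note that $O_\xi$ sees only the $H_\gP$-component of $\rho(\varphi_E)$.

\begin{lemma}\label{lem:key}
Let $\xi$ be regular and let $\rho$ be given by~\eqref{eq:model}. Then
\[
 h_\xi\|c\|_{\omega_\xi}+\|\rho\|_{-1,\omega_\xi}\lesssim O_\xi(\rho).
\]
\end{lemma}

\begin{proof}
Write $O:=O_\xi(\rho)$. Integration by parts gives
\begin{equation}\label{eq:rho}
 \rho(\varphi)=\int_{\Omega_\xi}c\,\varphi-\sum_{E\in\EE_\xi}g_E\int_E\varphi,
\end{equation}
where $g_E\in H$ is the normal jump of $\mathbf q+\bar a\nabla w$. If $E\not\subset\Sigma$, then $g_E=\bar a\,j_E(w)$. In Steps~1--3, we fix a triangle containing $\xi$ and the component $D_i$ in which it lies. We denote by $c_i$ the value of $c$ on $\Omega_\xi\cap D_i$.

\step1 By (R1), there is an edge in $D_i$ whose endpoints belong to $\NN_\xi\setminus\Sigma$. In a triangle containing this edge, at most one endpoint is opposite the reference edge. Hence one endpoint $\xi'$ lies on the reference edge of some triangle. Put $\psi:=\varphi_{\xi'}-\sum_{E\ni\xi'}\varphi_E$; see~\cite{dn,cgg} for related test functions. By~\eqref{eq:integrals}, $\psi$ has mean zero on every edge of $\TT$. For $T\ni\xi'$, the integral $\int_T\psi$ equals $0$ if $\xi'$ is opposite the reference edge, and $-|T|/6$ otherwise. Thus $\rho(\psi)=c_i\int\psi$ with $|\int\psi|\simeq h_\xi^2$. Applying $\Pi_\gP$, we obtain $h_\xi^2|\Pi_\gP c_i|\lesssim O$.

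\step2 Let $E\in\EE_\xi$ with $E\not\subset\Sigma$ and $\omega_E\subset\overline D_i$. By~\eqref{eq:rho} and Step~1,
\[
 \tfrac12|E|\,|\Pi_\gP g_E|=\Big|\Pi_\gP c_i\int\varphi_E-\Pi_\gP\rho(\varphi_E)\Big|\lesssim O.
\]
Since $j_E(w)\in H_\gP$, ellipticity yields
\[
 a_{\min}|j_E(w)|^2\le(\bar a\,j_E(w),j_E(w))_H=(\Pi_\gP g_E,j_E(w))_H.
\]
Therefore $h_\xi|j_E(w)|\lesssim O$, and hence $h_\xi|g_E|\lesssim O$ for the \emph{entire} vector $g_E$.

\step3 All edges at $\xi'$ are covered by Step~2. Testing~\eqref{eq:rho} with $\varphi_{\xi'}$ thus gives $h_\xi^2|c_i|\lesssim O$.

\step4 Let $E\subset\Sigma$ be an interior edge containing $\xi$. Let $\xi''$ be its endpoint from (R2), and $E'$ the second edge of $\Sigma$ at $\xi''$. These two edges split $\omega_{\xi''}$ into two fans. Each fan lies in one component and contains a triangle of $\omega_E$, so Steps~2--3 apply in both. The edges $E$ and $E'$ are collinear, and $\mathbf q$ and $\bar a$ are constant on each fan. Hence $|g_E-g_{E'}|$ is bounded by $a_{\max}$ times the sum of the jumps of $\nabla w$ inside the fans, so that $h_\xi|g_E-g_{E'}|\lesssim O$. Testing~\eqref{eq:rho} with $\varphi_{\xi''}$ gives $\big||E|g_E+|E'|g_{E'}\big|\lesssim O$. Together, these bounds show that $h_\xi|g_E|\lesssim O$.

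Finally, the trace and Friedrichs inequalities give $\|\rho\|_{-1,\omega_\xi}\lesssim h_\xi\|c\|_{\omega_\xi}+\sum_{E\in\EE,\,E\ni\xi}h_\xi|g_E|\lesssim O$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:apost}]
Since $0\in\ZZ_\xi$, we have $\osc(\xi)\le\|r\|_{-1,\Omega_\xi}$. The lower bound for the error thus follows from~\eqref{eq:loc}. For any vertex $\xi$ and any $\rho\in\ZZ_\xi$, Lemma~\ref{lem:key} yields
\[
 \|r\|_{-1,\omega_\xi}\lesssim\|r-\rho\|_{-1,\Omega_\xi}+O_\xi(\rho)\lesssim\|r-\rho\|_{-1,\Omega_\xi}+O_\xi(r).
\]
Taking the infimum and using Lemma~\ref{lem:loc}, we obtain~\eqref{eq:main}.

For $m\le M$, we have $y_mH_\gP\subset H_{\gP\cup\gQ}$. For $m>M$, the spaces $y_mH_\gP$ are orthogonal to $H_{\gP\cup\gQ}$ and to each other. Hence
\begin{equation}\label{eq:orth}
 \|(1-\Pi_{\gP\cup\gQ})\,a\nabla\uXP\|^2=\sum_{m>M}\|y_ma_m\nabla\uXP\|^2,
\end{equation}
which implies~\eqref{eq:tail}. To prove~\eqref{eq:oscbound}, choose $c=\bar f_0$, $\mathbf q=\bar{\mathbf f}$, and $w=\uXP$ in~\eqref{eq:model}.
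\end{proof}

\section{Adaptivity for parametric problems}\label{sec:adaptive}
\noindent
In this section, let $f\in L^2(D)$, $\Sigma=\partial D$, and $L:=\sum_{m\ge0}\mathrm{Lip}(a_m)<\infty$.

\subsection{Newest vertex bisection}
Let $\TT_0$ have at least two triangles and satisfy the usual matching condition: an interior edge is the reference edge of both adjacent triangles or of neither. All meshes are conforming refinements of $\TT_0$ by newest vertex bisection. For $\MM\subseteq\EE$, let $\mathsf{Refine}(\TT,\MM)$ be the coarsest such refinement of $\TT$ in which the edges of $\MM$ are bisected. It is never finer than $\widehat\TT$. If $\TT_{k+1}=\mathsf{Refine}(\TT_k,\MM_k)$ for all $k$, then~\cite{bdd,dks}
\begin{equation}\label{eq:closure}
 \#\TT_{\ell+1}-\#\TT_0\lesssim\sum_{k\le\ell}\#\MM_k.
\end{equation}
Hidden constants may now depend on $\TT_0$, on $a$, and on the parameters $\theta,\vartheta$ below, but not on $f$.

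\subsection{Local error indicators}
Let $R(v):=f+\nabla a\cdot\nabla v$, and abbreviate $R:=R(\uXP)$ and $j_E:=j_E(\uXP)$. Let $R_T$ be the mean of $R$ over $T$. Let $R_E$ be its mean over $\omega_E$ if both endpoints of $E$ are regular, and $R_E:=0$ otherwise. We define
\begin{gather*}
 \osc(E)^2:=|E|^2\|\Pi_{\gP\cup\gQ}(R-R_E)\|_{\omega_E}^2+L^2|E|^4|j_E|^2,\qquad\eta(E)^2:=\mu(E)^2+\osc(E)^2,\\
 \eta^2:=\eta(\EE)^2+\mu(\gQ)^2,\qquad t^2:=\|\nabla\uXP\|^2\sum_{m>M}\big(\|a_m\|_{L^\infty(D)}+\mathrm{Lip}(a_m)\big)^2.
\end{gather*}
The quantity $\eta$ involves only finitely many indices. As in~\cite{ckns,dks}, optimality is measured in terms of the \emph{total error}
\[
 \err(\TT,\gP)^2:=\bn{u-\uXP}^2+\sum_{T\in\TT}h_T^2\|R-R_T\|_T^2.
\]
It equals the energy error if $f$ and all $\nabla a_m$ are piecewise constant on $\TT_0$.

\subsection{Adaptive algorithm}
The following is Algorithm~4.A of~\cite{conv}, with the oscillation term added and with $\overline M$ chosen anew in each step. A subscript $\ell$ refers to the $\ell$-th iteration.

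\begin{algorithm}\label{alg}
\emph{INPUT:} $\TT_0$, $\gP_0=\{\mathbf 0\}$, $0<\theta<1$, $\vartheta>0$. For $\ell=0,1,2,\dots$, do:
\begin{itemize}
\item[\rm(i)] \emph{SOLVE:} compute $u_\ell\in V_\ell:=X_\ell\otimes H_{\gP_\ell}$.
\item[\rm(ii)] \emph{ESTIMATE:} compute the indicators for the smallest $\overline M\ge1$ such that $t_\ell\le\eta_\ell$.
\item[\rm(iii)] \emph{MARK} and \emph{REFINE:}
\begin{itemize}
\item[\rm(a)] If $\eta_\ell(\EE_\ell)\ge\vartheta\,\mu_\ell(\gQ_\ell)$, find $\MM_\ell\subseteq\EE_\ell$ of minimal cardinality with $\eta_\ell(\MM_\ell)^2\ge\theta\,\eta_\ell(\EE_\ell)^2$, and set $\gM_\ell:=\emptyset$.
\item[\rm(b)] Otherwise, find $\gM_\ell\subseteq\gQ_\ell$ of minimal cardinality with $\mu_\ell(\gM_\ell)^2\ge\theta\,\mu_\ell(\gQ_\ell)^2$, and set $\MM_\ell:=\emptyset$.
\end{itemize}
Define $\TT_{\ell+1}:=\mathsf{Refine}(\TT_\ell,\MM_\ell)$ and $\gP_{\ell+1}:=\gP_\ell\cup\gM_\ell$.
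\end{itemize}
\end{algorithm}

As $\overline M$ grows, $t_\ell$ tends to zero and $\eta_\ell$ does not decrease. Hence the search in (ii) ends, unless $\eta_\ell=0$ for all $\overline M$. In that case, Lemma~\ref{lem:equiv} below shows that $\err_\ell=0$, and we continue the sequence as a constant one.

\begin{theorem}\label{thm:opt}
For every $0<\theta<1$ and $\vartheta>0$, there exist $C\ge1$ and $0<q,\delta<1$, independent of $f$, such that the following holds for all $\ell\in\N_0$.
\begin{itemize}
\item[\rm(i)] We have $\eta_\ell\simeq\err_\ell$ and $\err_{\ell+n}\le Cq^n\,\err_\ell$ for all $n\in\N_0$.
\item[\rm(ii)] For every mesh $\TT_\star$ and every index set $\gP_\star$ with $\err(\TT_\star,\gP_\star)\le\delta\,\err_\ell$, we have
\[
 \#\TT_{\ell+1}\le C\,\#\TT_\star\qquad\text{and}\qquad\#\gP_{\ell+1}\le C\,\#\gP_\star.
\]
\end{itemize}
\end{theorem}

To state the consequences, let $\sigma_N(u):=\inf\{\err(\TT,\gP):\#\TT\,\#\gP\le N\}$. For $N\ge\#\TT_0$, let $u^N$ be the last iterate with $\#\TT_\ell\,\#\gP_\ell\le N$. For a goal functional $G(v):=\int_\Gamma\int_Dg\,v\,dx\,d\pi$ with $g\in L^2(D)$, let $z$ be the solution with load $g$. Let $z^N$ be obtained in the same way from a separate run of Algorithm~\ref{alg}. We use the standard corrected goal value; see, e.g.,~\cite{gs}.

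\begin{corollary}\label{cor:goal}
With $N':=N/C^2$, there holds $\bn{u-u^N}\le\delta^{-1}\sigma_{N'}(u)$ and
\[
 \big|G(u)-\big(G(u^N)+F(z^N)-B(u^N,z^N)\big)\big|\le\delta^{-2}\,\sigma_{N'}(u)\,\sigma_{N'}(z).
\]
In particular, if $\sigma_N(u)=\mathcal O(N^{-s})$ and $\sigma_N(z)=\mathcal O(N^{-s'})$, then the goal error is $\mathcal O(N^{-s-s'})$.
\end{corollary}

\begin{proof}
Let $u^N=u_\ell$. Either $\err_\ell=0$ or $\#\TT_{\ell+1}\#\gP_{\ell+1}>N$. In the latter case, Theorem~\ref{thm:opt}(ii) shows that every pair with $\#\TT_\star\#\gP_\star\le N'$ has total error larger than $\delta\,\err_\ell$. The goal error equals $|B(u-u^N,z-z^N)|$.
\end{proof}

\subsection{Auxiliary results}
For the analysis only, we use the residual indicators
\[
 \varrho(T,v)^2:=h_T^2\|R(v)\|_T^2+h_T\sum_{E\in\EE,\,E\subset T}|E|\,|j_E(v)|^2,\qquad v\in X\otimes H.
\]
We write $\varrho(T):=\varrho(T,\uXP)$, $\varrho:=\varrho(\TT)$, and $e^2:=\bn{u-\uXP}^2+\varrho^2$.

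\begin{lemma}\label{lem:equiv}
There holds $\eta(E)^2\lesssim\sum_{T\subset\omega_E}\varrho(T)^2$ and $\eta\lesssim e\simeq\err(\TT,\gP)\lesssim\eta+t$.
\end{lemma}

\begin{proof}
\step1 Integration by parts gives
\begin{equation}\label{eq:ibp}
 r(\varphi)=\int_DR\,\varphi-\sum_{E\in\EE}\int_Ea\,j_E\,\varphi.
\end{equation}
This proves the first claim and $\|r\|_{-1,\omega_\xi}^2\lesssim\sum_{T\ni\xi}\varrho(T)^2$. With~\eqref{eq:loc}, it follows that $\eta\lesssim e\lesssim\varrho+\mu(\gP^c)$. Next, take $\varphi=\varphi_E$ and form the inner product with $j_E\in H_\gP$. This gives
\begin{equation}\label{eq:jump}
 |E|\,|j_E|\lesssim\mu(E)+\|hR\|_{\omega_E}.
\end{equation}
Testing with an element bubble gives $h_T\|R\|_T\lesssim\|r\|_{-1,T}+h_T\|R-R_T\|_T$. Hence $e\simeq\err(\TT,\gP)$. By~\eqref{eq:tail} and~\eqref{eq:jump}, we also have $e\lesssim\eta+t+\|hR\|$.

\step2 It remains to bound $\|hR\|$. As in~\eqref{eq:orth}, we have $\|(1-\Pi_{\gP\cup\gQ})R\|\le t$. Let $\xi$ be regular, and choose $c=\bar R$, $\mathbf q=0$, $w=\uXP$ in~\eqref{eq:model}. Comparing~\eqref{eq:rho} with~\eqref{eq:ibp}, we see that
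\begin{equation}\label{eq:d}
 \|r-\rho\|_{-1,\Omega_\xi}\lesssim d_\xi:=h_\xi\|R-\bar R\|_{\Omega_\xi}+Lh_\xi^2\sum_{E\in\EE_\xi}|j_E|.
\end{equation}
Lemma~\ref{lem:key} now yields $\|hR\|_{\omega_\xi}\lesssim d_\xi+O_\xi(r)$. The triangles of $\Omega_\xi$ are connected through edges, so $\|R-\bar R\|_{\Omega_\xi}\lesssim\sum_{E\in\EE_\xi}\|R-R_E\|_{\omega_E}$. Therefore $\sum_\xi d_\xi^2\lesssim\osc(\EE)^2+t^2$. A triangle without regular vertices lies in some $\omega_E$ with $R_E=0$, and there $\osc(E)$ controls $\|h\,\Pi_{\gP\cup\gQ}R\|_{\omega_E}$ directly. With~\eqref{eq:obs}, we conclude that $\|hR\|\lesssim\eta+t$.
\end{proof}

\begin{remark}
Suppose that all vertices are regular, $f\in H^1(D)$, and $\sum_m\|a_m\|_{W^{2,\infty}(D)}<\infty$. Then~\eqref{eq:d}, the Poincar\'e inequality, and~\eqref{eq:jump} give $\osc\le C(f,a)\,(h_{\max}^2+h_{\max}\bn{u-\uXP})$. So the oscillation in Theorem~\ref{thm:apost} is of higher order for smooth data.
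\end{remark}

Let $\sG:H^1_0(D)\to X$ be the Ritz projection of the Laplacian. The next lemma is a superapproximation argument in the manner of~\cite{ns}.

\begin{lemma}\label{lem:super}
If $w\in V$ satisfies $\sG w=0$, then for all $v\in X\otimes H$,
\[
 |B(w,v)|\lesssim\|\nabla w\|^{1/2}\big(\|w\|+\|h\nabla w\|\big)^{1/2}\|\nabla v\|.
\]
\end{lemma}

\begin{proof}
Let $0<s\lesssim1$ and fix $\y$. Extending and mollifying $a(\cdot,\y)$, we find $\alpha$ with $|a-\alpha|\lesssim s$, $|\nabla\alpha|\lesssim1$, and $|D^2\alpha|\lesssim s^{-1}$. Let $v'\in X$ be the nodal interpolant of $\alpha v$. Since $\sG w=0$,
\[
 \int_D\alpha\nabla w\cdot\nabla v=\int_D\nabla w\cdot\nabla(\alpha v-v')+\int_Dw\,\nabla\cdot(v\nabla\alpha).
\]
On each triangle, $|D^2(\alpha v)|+|\nabla\cdot(v\nabla\alpha)|\lesssim s^{-1}(|v|+|\nabla v|)$. The interpolation error estimate and integration over $\Gamma$ give
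\[
 |B(w,v)|\lesssim\big(s\|\nabla w\|+s^{-1}(\|w\|+\|h\nabla w\|)\big)\|\nabla v\|.
\]
Choose $s$ so that the two terms are equal.
\end{proof}

The last two lemmas show that Galerkin projections spread a sparse error only over a proportionally larger set. Concentration of the estimator is also the principle by which Diening and Storn~\cite{ds} treat large marking parameters. Our proofs approximate an inverse by a polynomial in a sparse operator, a classical device; see~\cite{dms,cdd}.

\begin{lemma}\label{lem:space}
For every $0<\eps<1$, there exist $C_\eps$ and $0<h_\eps\le\eps$ with the following property. For every mesh and every $\EE_0'\subseteq\EE$, there is a set $\EE_0'\subseteq\EE_1'\subseteq\EE$ with $\#\EE_1'\le C_\eps\#\EE_0'$ such that, with
\[
 \UU:=\{E\in\EE\setminus\EE_1':|E|\le h_\eps\},
\]
every $b=\sum_{E\in\UU}b_E\varphi_E$ with $b_E\in H$ satisfies
\[
 \|b\|+\|\sG b\|+\Big(\sum_{E\in\EE_0'}|E|^2|j_E(\sG b)|^2\Big)^{1/2}\lesssim\eps\,|\bb|,\qquad|\bb|^2:=\sum_{E\in\UU}|b_E|^2.
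\]
\end{lemma}

\begin{proof}
It suffices to consider $b_E\in\R$.

\step1 Let $\Phi$ be the set of all hat functions of interior vertices of all meshes. It contains the functions $\varphi_E$. We say that $\phi\in\Phi$ has level $j$ if the diameter of its support lies in $[2^{-j},2^{1-j})$. Such a $\phi$ is determined by a vertex and a bounded number of triangles of size $\simeq2^{-j}$ from the bisection forest. Hence a ball of radius $2^{-j}$ meets the supports of only boundedly many functions of level $j$.

Let $\bA:=(\int_D\nabla\phi\cdot\nabla\phi')_{\phi,\phi'\in\Phi}$. If $\phi$ and $\phi'$ have levels $j\le i$, the corresponding entry is $\mathcal O(2^{j-i})$. It vanishes unless the support of $\phi'$ meets an edge of one of the triangles supporting $\phi$. For given $\phi$, this leaves $\mathcal O(2^{i-j})$ functions $\phi'$. For given $\phi'$, it leaves $\mathcal O(1)$ functions $\phi$. By the Schur test, the block belonging to these two levels has norm $\mathcal O(2^{-(i-j)/2})$. Let $\bA_d$ retain the entries with level difference at most $d$. Then, on $\ell^2(\Phi)$,
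\[
 \|\bA\|\lesssim1,\qquad\|\bA-\bA_d\|\lesssim2^{-d/2}.
\]
Call $\phi$ and $\phi'$ adjacent if their supports meet and their levels differ by at most $d$. The degree of this graph is bounded in terms of $d$.

\step2 We use the stability of the multilevel decomposition on bisection meshes~\cite{cnx}: every $v\in X$ is a sum $\sum c_\phi\phi$ of hat functions of coarsenings of $\TT$ with $\sum c_\phi^2\lesssim\|\nabla v\|^2$. Define
\[
 \sS v:=\sum_{\phi\in\Phi\cap X}\Big(\int_D\nabla v\cdot\nabla\phi\Big)\phi,\qquad v\in H^1_0(D).
\]
Then $\sS=\sS\sG$. By the stability just quoted and Step~1, the symmetric operator $\sS|_X$ has its spectrum in a compact interval $J\subset(0,\infty)$ that is independent of $\TT$. Choose a polynomial $p$, of degree $n$ say, with $p(0)=0$ and $|1-p|\le\eps$ on $J$. Then $\|\nabla(\sG b-p(\sS)b)\|\lesssim\eps|\bb|$.

Let $\mathbf P$ be the coordinate projection onto $\Phi\cap X$. The function $p(\sS)b$ has the coefficient vector $p(\mathbf P\bA)\bb$. Put $\mathbf v:=p(\mathbf P\bA_d)\bb$ and $v:=\sum_\phi\mathbf v_\phi\phi\in X$. For $d$ large enough, depending on $p$ and $\eps$ but not on $\TT$,
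\begin{equation}\label{eq:v}
 \|\nabla(\sG b-v)\|+|(\bA-\bA_d)\mathbf v|\lesssim\eps|\bb|,\qquad|\mathbf v|\le C(p)|\bb|.
\end{equation}
Moreover, $\mathbf v$ is supported within graph distance $n$ of the support of $\bb$.

\step3 Let $\EE_1'$ consist of all $E\in\EE$ such that $\varphi_E$ has graph distance at most $n+1$ from $\{\varphi_{E'}:E'\in\EE_0'\}$. Then $\#\EE_1'\le C_\eps\#\EE_0'$. For $E\in\EE_0'$, the entry of $\bA_d\mathbf v$ at $\varphi_E$ vanishes, while the entry of $\bA\mathbf v$ equals $\frac12|E|j_E(v)$. Thus~\eqref{eq:v} gives the bound for the jumps.

All functions occurring in $v$ have supports of diameter $\lesssim2^{nd}h_\eps$. Summing over the levels, we obtain $\|v\|\lesssim2^{nd}h_\eps|\mathbf v|$, and likewise $\|b\|\lesssim h_\eps|\bb|$. For small $h_\eps$, the remaining bounds follow from~\eqref{eq:v} and the Friedrichs inequality.
\end{proof}

\begin{lemma}\label{lem:param}
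For every $\eps>0$, there exists $C_\eps$ with the following property. For every finite $\gS\subset\gI$, there is a set $\gS'\subset\gI$ with $\#\gS'\le C_\eps\#\gS$ such that the $B$-orthogonal projection $\GG$ onto any space $V_{X\gP}$ satisfies
\[
 |B(w-\GG w,v)|\le\eps\,\bn{w}_0\bn{v}_0\quad\text{for all }w\in H^1_0(D)\otimes H_\gS,\ v\in H^1_0(D)\otimes H_{\gI\setminus\gS'}.
\]
\end{lemma}

\begin{proof}
Define $\KK_m:V\to V$ by $B_0(\KK_mw,v)=\int_\Gamma\int_Dy_ma_m\nabla w\cdot\nabla v$, and let $\KK:=\sum_{m\ge1}\KK_m$. With respect to $\bn\cdot_0$, we have $\sum_m\|\KK_m\|\le\tau<1$. If $\GG_0$ is the $B_0$-orthogonal projection onto $V_{X\gP}$, then
\[
 B(w-\GG w,v)=B_0\big((1+\KK)(1-\GG)w,v\big),\qquad\GG=\sum_{i\ge0}(-\GG_0\KK)^i\,\GG_0(1+\KK).
\]
Truncate the sums over $i$ and $m$ at $n$. For $n$ large, independently of $X$ and $\gP$, this changes $(1+\KK)(1-\GG)$ by at most $\eps$ in norm. The operator $\GG_0$ acts on each coefficient separately, and $\KK_m$ shifts indices by $\pm\eps^{(m)}$. Hence we may take for $\gS'$ the indices reached from $\gS$ by at most $n+2$ such shifts with $m\le n$. This gives $C_\eps=(2n+1)^{n+2}$.
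\end{proof}

\subsection{Linear convergence and instance optimality}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
By Lemma~\ref{lem:equiv} and the choice of $\overline M$, we have $\eta_\ell\simeq e_\ell\simeq\err_\ell$. In particular, $\eta_\ell(\EE_\ell)\simeq e_\ell$ in case~(a), and $\mu_\ell(\gQ_\ell)\simeq e_\ell$ in case~(b). The proof consists of four steps.

\step1 We prove linear convergence by the argument of~\cite{ckns}. Let $d_\ell:=\bn{u_{\ell+1}-u_\ell}$ and $\varrho_\ell':=\varrho_\ell(\TT_\ell\setminus\TT_{\ell+1})$. In case~(a), Lemma~\ref{lem:equiv} gives $\eta_\ell(\MM_\ell)\lesssim\varrho_\ell'$. In case~(b), we have $\mu_\ell(\gM_\ell)\lesssim d_\ell$, since $X_\ell\otimes H_{\gM_\ell}\subset V_{\ell+1}$. In both cases, $(\varrho_\ell')^2+d_\ell^2\ge c_1e_\ell^2$ for some $c_1>0$.

Bisection reduces $h_T$ by the factor $2^{-1/2}$, and $u_\ell$ has no jumps inside the triangles of $\TT_\ell$. By inverse estimates, $\varrho(\TT_{\ell+1},\cdot)$ is uniformly Lipschitz continuous on $X_{\ell+1}\otimes H$. Hence there is $C_0\ge1$ such that, with $c_0:=1-2^{-1/2}$,
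\[
 \varrho_{\ell+1}^2\le(1+s)\big(\varrho_\ell^2-c_0(\varrho_\ell')^2\big)+C_0s^{-1}d_\ell^2\qquad\text{for }0<s\le1.
\]
Take $s:=\min\{1,c_0c_1/2\}$, $\gamma:=s/(2C_0)$, and $\Delta_\ell:=\bn{u-u_\ell}^2+\gamma\varrho_\ell^2\simeq e_\ell^2$. By the Pythagoras identity,
\[
 \Delta_{\ell+1}\le\Delta_\ell+\gamma s\,e_\ell^2-\gamma c_0\big((\varrho_\ell')^2+d_\ell^2\big)\le\Delta_\ell-\tfrac12\gamma c_0c_1e_\ell^2.
\]
This proves (i).

\step2 Let $\eps>0$ be a small number, to be fixed in Steps~3--4. Let $u_\star$ and $e_\star$ belong to $(\TT_\star,\gP_\star)$. By (i), there exist $K\in\N$ and $\delta>0$, depending on $\eps$, such that the hypothesis of (ii) implies
\begin{equation}\label{eq:window}
 e_{k+K}+e_\star\le\eps\,e_k\qquad\text{for all }k\le\ell.
\end{equation}
The idea is to charge the work of step $k$ to those refinements of $(\TT_\star,\gP_\star)$ that the algorithm itself carries out between steps $k$ and $k+K$. Each of them is charged at most $K$ times. We only need to consider steps with $e_k>0$. Below, hidden constants do not depend on $\eps$ or $K$, and $h$, $\sI$, $\sG$, $\GG$ refer to step $k$.

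\step3 We bound the mesh. Let $k\le\ell$ be a step of type~(a). Let $\RR_k$ be the set of all $T\in\TT_k$ that are bisected both in the construction of $\TT_{k+K}$ and in that of $\TT_\star$. Exactly $\#\TT_\star-\#\TT_0$ triangles are bisected in the construction of $\TT_\star$, and each lies in $\TT_k\setminus\TT_{k+K}$ for at most $K$ values of $k$. Thus
\begin{equation}\label{eq:count}
 \sum_k\#\RR_k\le K\,\#\TT_\star.
\end{equation}
Every $T\in\TT_k\setminus\RR_k$ is contained in a triangle of $\TT_{k+K}$ or of $\TT_\star$. Hence $\nabla u_{k+K}$ or $\nabla u_\star$ is constant on $T$, and~\eqref{eq:window} yields
\[
 \sum_{T\in\TT_k\setminus\RR_k}\min_{p\text{ constant}}\|\nabla u-p\|_T^2\lesssim\eps^2e_k^2.
\]
Let $\EE_0'$ consist of the interior edges of the triangles within two layers of $\RR_k$, so that $\#\EE_0'\lesssim\#\RR_k$. Put $w:=u-\sI u$ and $w_E:=\|h^{-1}w\|_{\omega_E}+\|\nabla w\|_{\omega_E}$. By~\eqref{eq:sz},
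\begin{equation}\label{eq:w}
 \sum_{E\in\EE_k}w_E^2\lesssim e_k^2,\qquad\sum_{E\in\EE_k\setminus\EE_0'}w_E^2\lesssim\eps^2e_k^2.
\end{equation}
Let $\UU$ be the set from Lemma~\ref{lem:space}. We claim that
\begin{equation}\label{eq:claim}
 \eta_k(\UU)\lesssim\eps^{1/2}e_k.
\end{equation}

To see this, let $b:=\sum_{E\in\UU}b_E\varphi_E$ with $b_E:=\Pi_{\gP_k}r(\varphi_E)/\|a_0^{1/2}\nabla\varphi_E\|^2$. Then $\|\nabla b\|\lesssim|\bb|\simeq\mu_k(\UU)$. Since $\sG b\in V_k$, Galerkin orthogonality gives
\[
 \mu_k(\UU)^2=B(u-u_k,b-\sG b)=B(w,b)-B(w,\sG b)+B(\sI u-u_k,b-\sG b).
\]
By~\eqref{eq:w}, the first term is $\lesssim\eps e_k|\bb|$. In the second term, we integrate by parts on each triangle and use the trace inequality:
\[
 |B(w,\sG b)|\lesssim\|h\nabla\sG b\|\,\|h^{-1}w\|+\sum_{E\in\EE_k}|E|\,|j_E(\sG b)|\,w_E\lesssim\eps\,e_k|\bb|.
\]
Here we used $\|h\nabla\sG b\|\lesssim\|\sG b\|\lesssim\eps|\bb|$, and we estimated the sum by Lemma~\ref{lem:space} on $\EE_0'$ and by~\eqref{eq:w} elsewhere. For the third term, note that $\psi:=b-\sG b$ satisfies $\sG\psi=0$ and $\|h\nabla\psi\|\lesssim\|\psi\|\lesssim\eps|\bb|$. Also $\sI u-u_k=\sI(u-u_k)$. By Lemma~\ref{lem:super}, this term is $\lesssim\eps^{1/2}e_k|\bb|$. Altogether, $\mu_k(\UU)\lesssim\eps^{1/2}e_k$.

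Now let $T\subset\omega_E$ with $E\in\UU$. Then $h_T\lesssim\eps$, and $h_T$ is at most the local mesh size of $\TT_{k+K}$ or of $\TT_\star$. Moreover, $\|R(u_k)-R(v)\|\lesssim e_k$ for $v\in\{u_{k+K},u_\star\}$. Hence the norm of $hR(u_k)$ over these triangles is $\lesssim e_{k+K}+e_\star+\eps e_k\lesssim\eps e_k$. The jump terms in $\osc_k(\UU)$ are $\lesssim\eps\varrho_k$. This proves~\eqref{eq:claim}.

For $\eps$ small enough,~\eqref{eq:claim} gives $\eta_k(\UU)^2<\min\{\theta,1-\theta\}\,\eta_k(\EE_k)^2$. Then $\EE_k\setminus\UU$ satisfies the marking criterion, and $\UU$ does not. Let $N_\eps<\infty$ be the number of edges longer than $h_\eps$ in the whole bisection forest. By minimality,
\[
 \#\MM_k\le C_\eps\#\EE_0'+N_\eps.
\]
If $\RR_k\ne\emptyset$, the right-hand side is at most $C_\eps'\#\RR_k$. If $\RR_k=\emptyset$, then $\MM_k\not\subseteq\UU$ means that an edge longer than $h_\eps$ is bisected. This happens in at most $N_\eps$ steps. With~\eqref{eq:count}, we obtain
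\[
 \sum_{k\le\ell}\#\MM_k\le C_\eps'K\,\#\TT_\star+N_\eps^2.
\]
By~\eqref{eq:closure}, the first bound in (ii) follows.

\step4 We bound the index set. Let $W_k:=\{w\in X_{k+K}:\sG w=0\}$ and $\eps_1:=2^{-K}\eps$. Call $k$ \emph{exceptional} if some $w\in W_k$ satisfies $\|\nabla w\|=1$ and $\|w\|>\eps_1$.

The number of exceptional $k$ is bounded in terms of $\eps$, $K$, and $D$. Indeed, within one residue class modulo $K$, these functions $w$ are orthonormal in $H^1_0(D)$. Let $\lambda_1\le\lambda_2\le\dots$ be the Dirichlet eigenvalues of the Laplacian, and choose $n$ with $\lambda_{n+1}\ge2\eps_1^{-2}$. The projection of each $w$ onto the first $n$ eigenfunctions has squared $H^1_0$-norm at least $\lambda_1\eps_1^2/2$. By Bessel's inequality, there are at most $2n/(\lambda_1\eps_1^2)$ such functions.

Let $k\le\ell$ be a step of type~(b), and put $\phi:=\Pi_{\gP_\star}(u_{k+K}-u_k)$. Then $\|\nabla\phi\|\lesssim e_k$ and
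\[
 u=\phi+\Pi_{\gP_\star}u_k+\Pi_{\gP_\star}(u-u_{k+K})+(1-\Pi_{\gP_\star})(u-u_\star).
\]
The second term lies in $V_k$, and the last two are small by~\eqref{eq:window}. Since $u-u_k=(1-\GG)u$, we get
\begin{equation}\label{eq:phi}
 \bn{u-u_k-(1-\GG)\phi}\lesssim\eps\,e_k.
\end{equation}
If $k$ is exceptional, let $\gS_k:=\gP_\star$ and $w_1:=\phi$. Otherwise, let $\gS_k:=(\gP_{k+K}\setminus\gP_k)\cap\gP_\star$ and decompose
\[
 \phi=\sG\Pi_{\gP_k}\phi+w_1+w_2,\qquad w_1:=\sG(1-\Pi_{\gP_k})\phi,\qquad w_2:=(1-\sG)\phi.
\]
The first term lies in $V_k$. The coefficients of $w_2$ lie in $W_k$, and $h$ is at most $2^K$ times the mesh size of $\TT_{k+K}$. An inverse estimate gives $\|w_2\|+\|h\nabla w_2\|\lesssim2^K\eps_1\|\nabla w_2\|\lesssim\eps e_k$. By Lemma~\ref{lem:super},
\[
 |B((1-\GG)w_2,v)|=|B(w_2,(1-\GG)v)|\lesssim\eps^{1/2}e_k\|\nabla v\|\quad\text{for all }v\in X_k\otimes H.
\]
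In both cases, $w_1\in H^1_0(D)\otimes H_{\gS_k}$ and $\|\nabla w_1\|\lesssim e_k$. Let $\gS_k'$ be the set from Lemma~\ref{lem:param}. Together with~\eqref{eq:phi}, that lemma yields
\[
 \mu_k(\gQ_k\setminus\gS_k')=\sup_{v\in X_k\otimes H_{\gQ_k\setminus\gS_k'}}\frac{B(u-u_k,v)}{\bn v_0}\lesssim\eps^{1/2}e_k\simeq\eps^{1/2}\mu_k(\gQ_k).
\]
For $\eps$ small enough, $\gQ_k\cap\gS_k'$ therefore satisfies the marking criterion, and $\#\gM_k\le C_\eps\#\gS_k$. Each index of $\gP_\star$ belongs to $\gS_k$ for at most $K$ non-exceptional values of $k$. Since the number of exceptional values is bounded, $\#\gP_{\ell+1}=1+\sum_{k\le\ell}\#\gM_k\le C\,\#\gP_\star$.
\end{proof}

\section{Failure of saturation for a benchmark problem}\label{sec:benchmark}
\noindent
We consider the coefficient from~\cite{egsz14} that is used in Experiment~2 of~\cite{bprr}. The parameters are uniformly distributed, $a_0=1$, and
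\begin{equation}\label{eq:bench}
 a_m(x)=Am^{-\sigma}\cos(2\pi\beta_1(m)x_1)\cos(2\pi\beta_2(m)x_2),\qquad\sigma>1,\quad0<A<1/\zeta(\sigma).
\end{equation}
Here $\beta_1(m)=m-k(k+1)/2$ and $\beta_2(m)=k-\beta_1(m)$, where $k$ is the largest integer with $k(k+1)/2\le m$. For $\sigma>3/2$ and $f\in L^2(D)$, Theorem~\ref{thm:opt} applies to this problem.

\begin{theorem}\label{thm:fail}
Let $a$ be given by~\eqref{eq:bench}, let $f\ne0$, and fix $\overline M\in\N$. Let $V_0\subseteq V_1\subseteq\dots$ be closed subspaces of $V$ such that the functions in $V_\ell$ depend only on the first $\overline M(\ell+1)$ parameters. Then there is $c>0$ such that the Galerkin solutions satisfy
\begin{equation}\label{eq:slow}
 \bn{u-u_\ell}\ge c\,(\ell+1)^{-\sigma}\qquad\text{for all }\ell\in\N_0.
\end{equation}
Suppose in addition that the Galerkin solutions $\widehat u_\ell$ in some spaces $\widehat V_\ell\supseteq V_\ell$ satisfy $\bn{u_{\ell+1}-u_\ell}^2\ge\theta\,\bn{\widehat u_\ell-u_\ell}^2$ for a fixed $\theta>0$. Then the ratios $\beta_\ell:=\bn{u-\widehat u_\ell}/\bn{u-u_\ell}$ satisfy
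\[
 \frac1n\sum_{\ell<n}(1-\beta_\ell^2)=\mathcal O\Big(\frac{\log n}{n}\Big)\qquad\text{as }n\to\infty.
\]
In particular,~\eqref{eq:sat} holds with no $\beta<1$.
\end{theorem}

\begin{remark}
The hypotheses hold, with $\theta=1$, for $\TT_{\ell+1}=\widehat\TT_\ell$ and $\gP_{\ell+1}=\gP_\ell\cup\gQ_\ell$, starting from $\gP_0=\{\mathbf 0\}$. Thus, for every fixed $\overline M$, the estimate $\muXP$ alone is not uniformly reliable for~\eqref{eq:bench}. The same choice of index sets with $V_\ell=H^1_0(D)\otimes H_{\gP_\ell}$ rules out a uniform saturation constant in the parameter space. Furthermore, by~\eqref{eq:slow}, no single-level or multilevel algorithm that activates the parameters in order, boundedly many per step, converges linearly. So the saturation hypothesis of the linear convergence theorem in~\cite{conv} is violated along the adaptive sequence itself.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:fail}]
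In this proof, constants may depend on the data and on $\overline M$, and $\mathbb E$ denotes the mean over $\Gamma$.

\step1 Let $w\in V$ be independent of $y_m$, and let $\phi\in H^1_0(D)$. Since $\mathbb Ey_m=0$ and $\mathbb Ey_m^2=1/3$,
\[
 B(u-w,y_m\phi)=-\frac13\int_Da_m\nabla\mathbb Ew\cdot\nabla\phi.
\]
Replacing $\mathbb Ew$ by $\mathbb Eu$, we conclude that, uniformly in $m$,
\begin{equation}\label{eq:lower}
 \Big|\int_Da_m\nabla\mathbb Eu\cdot\nabla\phi\Big|\lesssim\bn{u-w}\,\|\nabla\phi\|.
\end{equation}

\step2 We have $\mathbb Eu\ne0$, because $f(\mathbb Eu)=\bn u^2>0$. Hence there is $\chi\in C_c^\infty(D)$ with $\int_D\chi\,\partial_1\mathbb Eu\ne0$. For $m_k:=k(k+3)/2$, the coefficient is $a_{m_k}=Am_k^{-\sigma}\cos(2\pi kx_1)$. The functions $\phi_k:=\chi\sin(2\pi kx_1)/(2\pi k)$ are bounded in $H^1_0(D)$. By the Riemann--Lebesgue lemma,
\[
 m_k^\sigma\int_Da_{m_k}\nabla\mathbb Eu\cdot\nabla\phi_k\to\frac A2\int_D\chi\,\partial_1\mathbb Eu\ne0.
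\]
Thus~\eqref{eq:lower} gives $\bn{u-u_\ell}\gtrsim m_k^{-\sigma}$ whenever $k$ exceeds a fixed threshold and $m_k>\overline M(\ell+1)$. The smallest such $k$ has $m_k\lesssim\ell+1$. This proves~\eqref{eq:slow}.

\step3 By the Pythagoras identity,
\[
 \bn{u-u_{\ell+1}}^2\le\big(1-\theta(1-\beta_\ell^2)\big)\bn{u-u_\ell}^2\le\exp\big({-\theta(1-\beta_\ell^2)}\big)\bn{u-u_\ell}^2.
\]
Hence $\theta\sum_{\ell<n}(1-\beta_\ell^2)\le2\log\big(\bn{u-u_0}/\bn{u-u_n}\big)$, and~\eqref{eq:slow} concludes the proof.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}
\noindent
The two-level estimate of~\cite{bprr} misses exactly two parts of the energy error, a parametric tail and an oscillation. The tail cannot be neglected even for a standard benchmark, but it is removed by enlarging the detail index set. With this change, and with the oscillation included in the marking, the usual adaptive loop is instance optimal for all marking parameters.

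We have treated single-level P1 approximations in two dimensions. Reliability of the multilevel two-level estimate of~\cite{bpr21} without saturation is not covered. Theorem~\ref{thm:opt} requires Lipschitz coefficients and $f\in L^2(D)$. It bounds the size of the discrete spaces, but not the work spent on the detail sets $\gQ_\ell$. Finally, Corollary~\ref{cor:goal} uses separate spaces for the primal and dual problems. We make no claim about the combined marking strategy of~\cite{bprr} on a common space.

\end{document}
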